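\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb}

\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\C{{\mathbb C}}
\def\DD{{\mathcal D}} \def\Hom{{\rm Hom}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\title{\bf On a theorem of Artin, Cohen, Franco and Paris}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $A$ be an Artin group of spherical type, irreducible or not, and let $CA$ be
the kernel of its standard epimorphism onto the Coxeter group $W$. Franco and
Paris proved that $CA$ is a characteristic subgroup of $A$. We give a short proof
of this theorem by counting commuting matrices in the Burau representation. It
treats all types together, classifies no homomorphisms $A\to W$, and uses no
computer.
\end{abstract}

{\bf AMS Subject Classification:} Primary 20F36. Secondary 20F55, 20C08.

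\section{Introduction}

Fix a {\it Coxeter matrix} $(m_{jk})_{1\le j,k\le n}$, that is, a symmetric matrix
with $1$'s on the diagonal and its other entries in $\{2,3,\dots,\infty\}$. Its
{\it Coxeter graph} $\Gamma$ has vertices $1,\dots,n$, and an edge labeled
$m_{jk}$ between $j$ and $k$ whenever $m_{jk}\ge3$. The {\it Artin group}
$A=A(\Gamma)$, of {\it rank} $n$, has generators $\sigma_1,\dots,\sigma_n$ and
relations
\[
\underbrace{\sigma_j\sigma_k\sigma_j\cdots}_{m_{jk}}=
\underbrace{\sigma_k\sigma_j\sigma_k\cdots}_{m_{jk}}
\qquad (j\ne k,\ m_{jk}<\infty).
\]
Adding the relations $\sigma_j^2=1$ gives the {\it Coxeter group} $W=W(\Gamma)$.
The quotient map $\mu:A\to W$ is the {\it standard epimorphism}, and its kernel
$CA$ is the {\it coloured} (or pure) {\it Artin group}. One calls $A$ {\it
irreducible} when $\Gamma$ is connected, and {\it of spherical type} when $W$ is
finite.

For braid groups, Artin \cite{Art} showed in 1947 that $CA$ is characteristic in
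$A$. Cohen and Paris \cite{CoPa} extended this to the irreducible groups of
spherical type, and Franco and Paris \cite{FrPa} to all groups of spherical type.
The method of \cite{CoPa} and \cite{FrPa} is to list, type by type, the
homomorphisms $A\to W$ that are surjective modulo the center, and then to show
that the unwanted ones do not lift to endomorphisms of $A$. The lists depend on
earlier classifications for the infinite families and on computer calculations, a
large one in type $E_7$. The passage to reducible groups also uses results of
Paris \cite{Par} on the isomorphism problem.

Kolay \cite{Kol} has since found a short proof of Artin's classification, and
hence of the theorem for braid groups. His work on smallest non-abelian quotients
has been extended to the other spherical types by Gavazzi, Haladjian and Paris
\cite{GHP} and by Hughes, Ng, Ragosta, Scherich and Verberne \cite{HNRSV}. These
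extensions again go type by type, and rely on computer calculations or on lists of
finite simple groups. We know of no earlier proof of the full theorem other than
that of \cite{FrPa}.

Our aim is to prove the theorem of Franco and Paris (Theorem 4.1) without any of
these results. Here is the idea, for $A$ irreducible. Let $\Phi$ be an automorphism
of $A$, and let $\rho$ be a generic unitary Burau representation, which has
dimension $n$. The centers of a chain of parabolic subgroups give, through
$\rho\circ\Phi$, commuting unitary matrices. These span a space of dimension at
least $n$ together with the identity. Since $n$ is also the largest possible
dimension, there is no room for $\rho\Phi(\sigma_j)^2$ to be independent of $1$ and
$\rho\Phi(\sigma_j)$. Hence $\mu\Phi(\sigma_j)$ has at most two eigenvalues, and a
determinant shows that it is an involution. We never need $\rho$ to be faithful.
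The list of finite Coxeter groups enters only through Proposition 2.1(4). We do not
recover the classification of homomorphisms in \cite{CoPa} and \cite{FrPa}, which
is of independent interest.

Several of the tools are borrowed. The representation is the reflection
representation of the Hecke algebra, due to Curtis, Iwahori and Kilmoyer
\cite{CIK}, and its Hermitian form goes back to Squier \cite{Squ} for braid groups.
Reading the eigenvalues of a root of a central element from a determinant is a
classical device (see \cite{BrMi} and \cite[Chapter 9]{GePf}). The commuting
matrices are analogues of the Jucys--Murphy elements, as used by Okounkov and
Vershik \cite{OkVe}. That a representation of small dimension tends to be of Burau
type is the theme of Formanek's work on braid groups \cite{For}. Finally, Section 4
keeps the outline of \cite[Section 4]{FrPa}, with different arguments for its
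steps.

In Section 2 we set up the Burau representation and give a test which shows that an
element has non-scalar image. Section 3 contains the dimension count, and Section 4
the proof of the main theorem. All Coxeter graphs below are of spherical type, and
$i$ always stands for $\sqrt{-1}$.

\section{The Burau representation}

Let $\ell:A\to\Z$ be the homomorphism which sends each $\sigma_j$ to $1$, and put
$\gamma=\sigma_1\cdots\sigma_n$. We view $W$ as a group of real $n\times n$
matrices by means of its canonical reflection representation, so that
$\det\mu(g)=(-1)^{\ell(g)}$. For $\Gamma$ connected, we denote by $h$ the Coxeter
number, that is, the order of $\mu(\gamma)$, and we put
\[
z=|Z(W)|\,,\qquad \bar h=h/z\,.
\]
We first collect the classical facts that will be used. Parts 1, 2 and 4 are in
\cite{Bou} and \cite{Hum}, and Part 3 is in \cite{BrSa} and \cite{Del}.

\head{Proposition 2.1.} {\it Let $\Gamma$ be connected.
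\begin{enumerate}
\item The group $W$ acts irreducibly on $\C^n$, and $e^{-2\pi i/h}$ is an
eigenvalue of $\mu(\gamma)$.
\item The degrees of the basic invariants of $W$ are multiples of $z$ and are at
most $h$. The basic invariants have no common zero in $\C^n\setminus\{0\}$.
\item The center of $A$ is generated by $\delta=\gamma^{\bar h}$.
\item The graph $\Gamma$ is a tree, and at most one of its edges has an even
label. If there is such an edge, deleting it leaves two paths whose numbers of
vertices $(n_1,n_2)$ are $(1,n-1)$ or $(2,2)$.
\end{enumerate}}

Two consequences will be needed. First, if $wx=\zeta x$ with $w\in W$ and $x\ne0$,
then evaluating at $x$ a basic invariant that does not vanish there gives
\begin{equation}\label{degree}
\zeta^d=1\quad\text{for some multiple $d$ of $z$ with } 0<d\le h\,.
\end{equation}
Second, generators joined by an edge with an odd label are conjugate. So the
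abelianization of $A$ is $\Z$ if there is no even label and $\Z^2$ otherwise, and,
for $n\ge2$, every generator is conjugate to a generator $\sigma_a$ with $a$ a leaf
of $\Gamma$.

For any group $G$ put
\[
H(G)=G/\big([G,G]\cdot Z(G)\big)\,,
\]
and write $[g]$ for the class of $g$ in $H(G)$. In the rest of this section
$\Gamma$ is connected and $n\ge2$.

\head{Lemma 2.2.} {\it
\begin{enumerate}
\item If $\ell(g)>0$, then the order of $[g]$, finite or not, is at least
$\bar hn/\ell(g)$. In particular, $H(A)$ is non-trivial.
\item Let $A'$ be another irreducible Artin group, and suppose that $A$ and $A'$
have even ranks. If an isomorphism $H(A')\to H(A)$ sends $[g']$ to $[g]$, then
$\ell(g')\equiv\ell(g)\pmod 2$.
\end{enumerate}}

{\bf Proof.} Since $\ell(\delta)=\bar hn$, the map $\ell$ induces an epimorphism
$H(A)\to\Z/\bar hn\Z$. This gives Part 1. For $n$ even it also gives an epimorphism
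$\varepsilon:H(A)\to\Z/2\Z$, and it is enough to describe $\varepsilon$ in terms of
the abstract group $H(A)$.

If there is no even label, then $H(A)$ is finite cyclic, and $\varepsilon$ is its
only epimorphism onto $\Z/2\Z$. Otherwise
$H(A)=\Z^2/\langle\bar h(n_1,n_2)\rangle$ is infinite. Its torsion subgroup is
generated by $(1,n-1)$ or by $(1,1)$, which $\varepsilon$ kills, and the quotient
by the torsion is $\Z$. So $\varepsilon$ is the only epimorphism onto $\Z/2\Z$ that
kills the torsion. \eop

\bigskip
We now define the representation. For $\theta\in\Hom(A,\R)$ write
$\theta_j=\theta(\sigma_j)$ and $q_j=e^{i\theta_j}$. The parameter space is the
open convex set
\[
\Theta=\{\theta\in\Hom(A,\R)\ ;\ |\theta_j-\theta_k|<\pi/2\text{ for all }j,k\}\,.
\]
For $\theta\in\Theta$ put $c_{jj}=2\cos\theta_j$, put $c_{jk}=0$ if $m_{jk}=2$, and
put
\[
c_{jk}=-\sqrt{2\cos(\theta_j-\theta_k)+2\cos(2\pi/m_{jk})}
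\quad\text{if }m_{jk}\ge3\,.
\]
The radicand is positive (recall that $\theta_j=\theta_k$ when $m_{jk}$ is odd), so
the $c_{jk}$ are real analytic functions on $\Theta$. Let $\alpha_1,\dots,\alpha_n$
be the standard basis of $\C^n$, and let $\langle\,,\rangle$ be the Hermitian form,
linear in the first variable, with $\langle\alpha_j,\alpha_k\rangle=c_{jk}$. Set
\[
R_j(x)=x-q_j\langle x,\alpha_j\rangle\,\alpha_j\,.
\]
The map $R_j$ changes only the $j$-th coordinate, and its eigenvalues are
$-q_j^2,1,\dots,1$. It preserves the form because $c_{jj}=q_j+\bar q_j$. At
$\theta=0$ we get the canonical representation of $W$ and its positive definite
form. The next lemma is essentially in \cite{CIK}; we check it in our
normalization.

\head{Lemma 2.3.} {\it For each $\theta\in\Theta$, the assignment
$\sigma_j\mapsto R_j$ defines a representation $\rho_\theta:A\to GL_n(\C)$. We have
$\rho_0=\mu$ and $\det\rho_\theta(g)=\pm e^{2i\theta(g)}$.}

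{\bf Proof.} Only the braid relations need a proof. By analyticity we may take
$\theta$ near $0$, where the form is positive definite. Both $R_j$ and $R_k$ fix
the orthogonal complement of the plane spanned by $\alpha_j,\alpha_k$. On this
plane, with $c=c_{jk}$,
\[
R_j=\begin{pmatrix}-q_j^2&-q_jc\\0&1\end{pmatrix},\qquad
R_k=\begin{pmatrix}1&0\\-q_kc&-q_k^2\end{pmatrix}.
\]
They commute if $m=m_{jk}$ is $2$. Let $m\ge3$ and $\phi=2\pi/m$. The matrices
$X=(q_jq_k)^{-1}R_jR_k$ and $Y=(q_jq_k)^{-1}R_kR_j$ have determinant $1$ and trace
$2\cos\phi$. If $m$ is even, then $X^{m/2}=-1=Y^{m/2}$, as required. If $m=2r+1$,
then $q_j=q_k$, and multiplying out gives $XR_j-YR_k=(1+2\cos\phi)(R_j-R_k)$. By
Cayley--Hamilton, $(\sin\phi)X^r=(\sin r\phi)X-\sin(r-1)\phi$, and likewise for
$Y$. Hence
\[
(\sin\phi)(X^rR_j-Y^rR_k)=\big(\sin r\phi+\sin(r+1)\phi\big)(R_j-R_k)=0\,.
\tag*{$\square$}
\]

\head{Lemma 2.4.} {\it One of the $\rho_\theta$, denoted by $\rho$ from now on, has
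the following properties.
\begin{enumerate}
\item If $\rho(g_1),\dots,\rho(g_r)$ are linearly dependent, then so are
$\rho_\theta(g_1),\dots,\rho_\theta(g_r)$ for every $\theta\in\Theta$. In
particular, if $\rho(g)$ is scalar, then so are all the $\rho_\theta(g)$, and
$\mu(g)=\pm1$.
\item The representation $\rho$ is unitary and irreducible, and $1$ is an
eigenvalue of $\rho(\sigma_1)$ of multiplicity exactly $n-1$.
\end{enumerate}}

{\bf Proof.} For a given finite family in $A$, linear dependence is an analytic
condition on $\theta$. So it holds either on all of $\Theta$ or on a set of measure
zero. There are countably many families, hence Part 1 holds for almost every
parameter. Choose such a parameter near $0$, so that the form is positive definite
and $-q_1^2\ne1$. By Burnside's theorem $\mu(A)$ contains $n^2$ independent
matrices. By Part 1 so does $\rho(A)$, and thus $\rho$ is irreducible. \eop

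\bigskip
The following test is our substitute for faithfulness.

\head{Proposition 2.5.} {\it Let $g\in A$. If a positive power of $\rho(g)$ is
scalar, then $[g]$ has order at most $\bar h$ in $H(A)$. If $\rho(g)$ itself is
scalar, then $[g]$ is trivial.}

{\bf Proof.} Suppose that $\rho(g)^N$ is scalar, with $N>0$.

\head{Assertion 1.} {\it For all $\theta\in\Theta$, the eigenvalues of
$\rho_\theta(g)$ are those of $\mu(g)$ multiplied by $e^{2i\theta(g)/n}$.}

{\bf Proof.} The matrix $M_\theta=e^{-2i\theta(g)/n}\rho_\theta(g)$ has determinant
$\pm1$, and $M_\theta^N$ is scalar by Lemma 2.4. So $M_\theta^{2nN}=1$. The
characteristic polynomial of $M_\theta$ therefore takes finitely many values. Being
continuous on the connected set $\Theta$, it equals that of $M_0=\mu(g)$.

\head{Assertion 2.} {\it Let $\Theta_1=\{\theta\in\Theta;\ \theta(\gamma^h)=n\pi\}$.
For $\theta\in\Theta_1$, the group $\rho_\theta(A)$ fixes a non-zero vector.}

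{\bf Proof.} Since $\gamma^h$ is central, $\rho(\gamma)^h$ is scalar, and Assertion
1 applies to $\gamma$. So $\rho_\theta(\gamma)=R_1\cdots R_n$ has the eigenvalue
$e^{-2\pi i/h}e^{2\pi i/h}=1$. Take $x\ne0$ with $R_1\cdots R_nx=x$. Each $R_j$
changes only the $j$-th coordinate, so comparing coordinates gives in turn
$R_nx=x,\ \dots,\ R_1x=x$.

\head{End of the proof of Proposition 2.5.} By the two assertions,
$e^{-2i\theta(g)/n}$ is an eigenvalue of $\mu(g)$ for all $\theta\in\Theta_1$. The
set $\Theta_1$ is convex and contains $(\pi/h)\ell$. Hence $\theta(g)$ has a
constant value $rn\pi$ on $\Theta_1$, and $\zeta=e^{-2\pi ir}$ is an eigenvalue of
$\mu(g)$. Moreover, $\Theta_1$ is open in an affine hyperplane that misses $0$, so
it spans $\Hom(A,\R)$. Therefore
\[
\theta(g)=r\,\theta(\gamma^h)=rz\,\theta(\delta)
\quad\text{for all }\theta\in\Hom(A,\R)\,.
\]
Take $d$ as in (\ref{degree}). Then $dr$ is an integer, and
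$\theta(g^{d/z})=\theta(\delta^{dr})$ for all $\theta$. The abelianization of $A$ is
free abelian, so $g^{d/z}\in\delta^{dr}[A,A]$. Thus $[g]$ has order at most
$d/z\le\bar h$. If $\rho(g)$ is scalar, then $\mu(g)$ is scalar and lies in $Z(W)$,
so $\zeta^z=1$ and we can take $d=z$. \eop

\section{Commuting matrices}

In this section $A=A(\Gamma)$ and $A'=A(\Gamma')$ are irreducible of ranks
$n,n'\ge2$. Primed symbols refer to $A'$. Pairs of integers are ordered
lexicographically.

\head{Theorem 3.1.} {\it Let $\Psi:A'\to A$ be a homomorphism which sends $Z(A')$
into $Z(A)$ and induces an isomorphism $H(A')\to H(A)$. Assume that
$\rho\circ\Psi$ is irreducible. Then $(\bar h',n')\le(\bar h,n)$. If equality
holds, then $\mu\Psi(\sigma_j')^2=1$ for all $j$.}

Every automorphism of $A$ satisfies these hypotheses, with equality. So Theorem 3.1
already contains the irreducible case of the main theorem.

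{\bf Proof.} The element $\Psi(\gamma')^{\bar h'}$ is central, so its image under
$\rho$ is scalar. By Proposition 2.5, $[\Psi(\gamma')]$ has order at most $\bar h$.
This is also the order of $[\gamma']$, which is at least $\bar h'$ by Lemma 2.2.
Hence $\bar h'\le\bar h$, and we may assume from now on that $\bar h'=\bar h$.

Write $X_j=\rho\Psi(\sigma'_j)$. For a non-empty connected set $I$ of vertices of
$\Gamma'$, let $\gamma_I$ be the product of the $\sigma'_j$, $j\in I$, in
increasing order. Let $\delta_I$ be the positive power of $\gamma_I$ given by
Proposition 2.1(3) for the subgraph on $I$, and put $Y_I=\rho\Psi(\delta_I)$. Then
$Y_I$ commutes with $X_j$ if $j\in I$, and also if $j$ has no neighbour in $I$.

\head{Assertion 1.} {\it If $|I|<n'$, then there is a vertex $j\notin I$, with a
neighbour in $I$, such that $X_j$ does not commute with $Y_I$.}

{\bf Proof.} By Lemma 2.2, the order of $[\gamma_I]$, and hence that of
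$[\Psi(\gamma_I)]$, is at least $\bar hn'/|I|>\bar h$. So $Y_I$ is not scalar, by
Proposition 2.5. By Schur's lemma it fails to commute with some $X_j$, and $j$ must
be as stated.

\head{Assertion 2.} {\it We have $n'\le n$. If $n'=n$ and $a$ is a leaf of
$\Gamma'$, then $1,X_a,X_a^2$ are linearly dependent.}

{\bf Proof.} Fix a leaf $a$. Start from $I_1=\{a\}$ and add, one at a time, the
vertices supplied by Assertion 1. This gives connected sets
$I_1\subset I_2\subset\dots\subset I_{n'}$ with $|I_k|=k$. Put $Y_k=Y_{I_k}$, so
that $Y_1=X_a$. The $Y_k$ commute with one another, because $Y_k$ is a word in the
$X_j$, $j\in I_k$. They are unitary, hence simultaneously diagonalizable. So the
unital algebra $\DD$ which they generate has dimension at most $n$. Let
\[
\DD_k=\{D\in\DD\ ;\ DX_j=X_jD\text{ for all }j\in I_k\}\,.
\]
By construction $Y_k\in\DD_k\setminus\DD_{k+1}$ for $k<n'$. Thus
\[
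\DD=\DD_1\supsetneq\DD_2\supsetneq\dots\supsetneq\DD_{n'}=\C\cdot1\,,
\]
and $n'\le\dim\DD\le n$.

If $n'=n$, then each of these inclusions has codimension one. So $\DD_2$ contains
$D=uX_a+vX_a^2$ for some $(u,v)\ne(0,0)$. Now $I_2=\{a,b\}$, where $b$ is the only
neighbour of $a$. The matrix $D$ commutes with $X_b$ because it lies in $\DD_2$,
and with every other $X_j$ because $X_a$ does. Hence $D$ is scalar.

\head{End of the proof of Theorem 3.1.} Assume $n'=n$. Each generator of $A'$ is
conjugate to one attached to a leaf $a$, so it is enough to show that
$t=\mu\Psi(\sigma'_a)$ satisfies $t^2=1$. By Assertion 2 and Lemma 2.4, the
matrices $1,t,t^2$ are linearly dependent. So $t$ is a real matrix of finite order
with at most two distinct eigenvalues. If $t^2\ne1$, these are non-real conjugates
$\zeta,\bar\zeta$ of the same multiplicity. Then $n$ is even and $\det t=1$. But for
$n$ even Lemma 2.2(2) shows that $\ell(\Psi(\sigma'_a))$ is odd, that is,
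$\det t=-1$. This contradiction gives $t^2=1$. \eop

\section{Coloured Artin groups}

\head{Theorem 4.1 (Franco, Paris \cite{FrPa}).} {\it For every Artin group $A$ of
spherical type, irreducible or not, $CA$ is a characteristic subgroup of $A$.}

{\bf Proof.} Write $A=G_1\times\dots\times G_p$, where the $G_k$ are the Artin
groups of the connected components of $\Gamma$. Number them so that
$G_1,\dots,G_x$ have rank at least $2$ and the others are infinite cyclic. The
symbols $n_k,\bar h_k,\mu_k$ and, for $k\le x$, $\rho_k$ now denote the objects
$n,\bar h,\mu,\rho$ attached to $G_k$. Let $\Phi$ be an automorphism of $A$. Let
$\Phi_k:A\to G_k$ be its $k$-th component, which is onto, and let $\Phi_{jk}$ be
the restriction of $\Phi_k$ to $G_j$. Since $\Phi$ preserves $Z(A)=\prod Z(G_k)$,
each $\Phi_{jk}$ sends $Z(G_j)$ into $Z(G_k)$.

\head{Assertion 1.} {\it For each $k\le x$ there is an index $\xi(k)\le x$ such
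that $\rho_k\circ\Phi_{jk}$ is irreducible for $j=\xi(k)$, and takes scalar values
for $j\ne\xi(k)$.}

{\bf Proof.} The representation $\rho_k\circ\Phi_k$ of $G_1\times\dots\times G_p$
is irreducible. So it is a tensor product $V_1\otimes\dots\otimes V_p$ of
irreducible representations of the factors. Suppose that two of the $V_j$ have
dimension at least $2$. Then every matrix of $\rho_k(G_k)$ has the form
$P\otimes Q$ with $P$ and $Q$ of size at least $2$. Its eigenvalues, with
multiplicities, are the products $a_rb_s$ of those of $P$ and $Q$. By Lemma 2.4(2),
there is such a matrix for which exactly one product, say $a_1b_1$, differs from
$1$. This is impossible, because $(a_1b_1)(a_2b_2)=(a_1b_2)(a_2b_1)$. As $n_k\ge2$,
exactly one $V_j$ has dimension at least $2$, and the corresponding $G_j$ is not
cyclic.

\head{Assertion 2.} {\it The map $\xi$ is a permutation of $\{1,\dots,x\}$, and
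$\Phi_{\xi(k)\,k}$ induces an isomorphism $H(G_{\xi(k)})\to H(G_k)$.}

{\bf Proof.} The map $\Phi$ induces an automorphism of
$H(A)=H(G_1)\times\dots\times H(G_x)$. By Assertion 1 and Proposition 2.5, its
block $H(G_j)\to H(G_k)$ is trivial unless $j=\xi(k)$. Each $H(G_j)$, $j\le x$, is
non-trivial by Lemma 2.2, so injectivity forces $\xi$ to be onto. Thus $\xi$ is a
permutation, the automorphism is the product of the remaining blocks, and each of
them is bijective.

\head{End of the proof of Theorem 4.1.} Theorem 3.1 applies to each
$\Phi_{\xi(k)\,k}$ and gives $(\bar h_{\xi(k)},n_{\xi(k)})\le(\bar h_k,n_k)$. Going
around the cycles of $\xi$, we see that all these inequalities are equalities.

Let $\sigma$ be a standard generator of $A$, lying in $G_j$. We claim that
$\mu_k\Phi_{jk}(\sigma)^2=1$ for every $k$. If $k>x$, this holds because
$\mu_k(G_k)$ has order $2$. If $k\le x$ and $j\ne\xi(k)$, then
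$\mu_k\Phi_{jk}(\sigma)=\pm1$ by Assertion 1 and Lemma 2.4(1). If $k\le x$ and
$j=\xi(k)$, it is the equality case of Theorem 3.1. Hence $\Phi(\sigma^2)\in CA$.
Since $CA$ is the normal closure of the squares of the standard generators,
$\Phi(CA)\subset CA$. The same holds for $\Phi^{-1}$, and so $\Phi(CA)=CA$. \eop

\end{document}
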